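# Exact evolution laws of relative entropy for rough and degenerate dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative entropy $D$ between two solutions of a stochastic system is formally dissipated at half the rate given by their relative Fisher information. We determine in what sense this is true. For arbitrary probability laws, arbitrarily degenerate noise of Lipschitz or Sobolev type, and a drift with a weighted Osgood modulus, the loss of $D$ is exactly a limit of coarse-grained Fisher informations. The Osgood condition cannot be weakened. If the modulus is linear and the initial laws have densities, the classical formula holds, with no smoothness of the densities and no hypothesis on the time-reversed process. Without densities the classical formula is false: a smooth planar Hamiltonian system with additive noise can have $D$ jump from nearly $\log 2$ to nearly zero.

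---

In statistical physics and in predictability theory, the loss of information about an initial state is measured by relative entropy. Let $\rho_t$ and $q_t$ be the laws of two solutions of

$$dx=F(x,t)\,dt+B(x,t)\,dw,\qquad x\in\mathbb R^n,\quad 0\le t\le T, \tag{1}$$

where $w$ is a standard Wiener process. Put $G=BB^T$ and $D(t)=\int\log(d\rho_t/dq_t)\,d\rho_t$. For sufficiently regular densities, Liang [1] derived

$$\frac{dD}{dt}=-\frac12\int\Big|B^T\nabla\log\frac\rho q\Big|^2d\rho, \tag{2}$$

and stressed that $D$ is conserved when $B=0$. As a formal computation, (2) is older [2].

However, degenerate noise need not produce regular densities, or any densities. The most general rigorous form of (2) that we know for degenerate noise is due to Fontbona and Jourdain [3]. They take locally Lipschitz coefficients with a growth condition, and make three assumptions on the solutions: densities exist for $t>0$; $\nabla\cdot(\rho G)$ and $\nabla\cdot(qG)$ are locally integrable; and the time-reversed reference process is an extremal solution of its martingale problem. For nondegenerate noise, drifts of finite energy can be treated by time reversal [4].

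Rough coefficients, on the other hand, are the subject of renormalization theory [5]. It was extended to degenerate Fokker–Planck equations by Le Bris and Lions and by Luo [6]; see [7] for recent well-posedness results. De Philippis and Franchi [8] have treated transport by Osgood–Sobolev fields. These works concern densities, under conditions on the divergence of the drift.

Here we prove an exact law for $D$ that needs no densities, ellipticity, divergence bound or time reversal. We then show that the second and third assumptions of [3] can be dropped from (2), and that the first cannot, even for $C^\infty$ coefficients. The method is a commutator argument in the spirit of [5, 6], with convolution replaced by conditional expectation under the solution itself. Summing commutators over scales is an idea used for Lebesgue measure in [8, 9]. We obtain such an estimate for arbitrary measures by stochastic localization [10].

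Throughout, $\rho_t$ and $q_t$ are the marginals of two weak solutions of (1) on $[0,T]$. Set $m=\rho+q$, $h=d\rho/dm\in[0,1]$, and $L=F\cdot\nabla+\frac12G:\nabla\nabla$. Fix a continuous, concave, nondecreasing modulus $\omega$, vanishing only at $0$, with

$$\int_0^1\frac{dr}{\omega(r)}=\infty. \tag{3}$$

We assume that $F=F_0+Bc$, with all coefficients Borel. For each ball $K$ we assume there are weights $a,b\ge0$, depending on $(x,t)$, such that

$$\begin{aligned}|F_0(x)-F_0(x')|&\le(a(x)+a(x'))\,\omega(|x-x'|),\\ |B(x)-B(x')|&\le(b(x)+b(x'))\,|x-x'|\end{aligned} \tag{4}$$

for almost every $t$ and all $x,x'\in K$ outside an $m_t$-null set. For some $p>1$ we require

$$\int_0^T\Big[\|a+b^2\|_{L^p(K,m_t)}+\int_K\big(|F_0|+|B|^2+|c|^2\big)\,dm_t\Big]dt<\infty. \tag{5}$$

The only condition at infinity is

$$\int_0^T\!\!\int\frac{(x\cdot F)^++|B|^2}{1+|x|^2}\,dm_t\,dt<\infty. \tag{6}$$

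For coefficients that are locally bounded and locally Lipschitz, uniformly in $t$, with $(x\cdot F)^++|B|^2\le C(1+|x|^2)$, these hypotheses hold for all initial laws. Conditions (4) and (5) also hold for $F_0\in L^1_tW^{1,p}_{\rm loc}$, $B\in L^2_tW^{1,2p}_{\rm loc}$, $c\in L^2_{\rm loc}$ and locally bounded densities; the weights are then maximal functions of the gradients [11]. No continuity is asked of $c$.

Two truncations will be used. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We have $D=\int\Phi_*(h)\,dm$, where

$$\Phi_*(h)=h\log\frac h{1-h}+1-2h,\qquad\Phi_*''(h)=\frac1{h(1-h)^2}. \tag{7}$$

Define $\Phi_N\in C^\infty[0,1]$ by $\Phi_N''=\zeta\big(|\log\frac h{1-h}|/N\big)\Phi_*''$ and $\Phi_N(\frac12)=\Phi_N'(\frac12)=0$. Then $0\le\Phi_N\uparrow\Phi_*$.

In space we use the window $\chi=\chi_R=\zeta(|x|/R)^2$. Here $R$ is an integer so large that $\mu_t=\chi m_t$ has mass at least $1$ for all $t$. As $R\to\infty$, (6) gives $\iint(L\chi)^-dm\,dt\to0$. Also $\iint L\chi\,dm\,dt=\int\chi\,d(m_T-m_0)\to0$. Hence

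$$\lim_{R\to\infty}\int_0^T\!\!\int|L\chi_R|\,dm\,dt=0. \tag{8}$$

By Itô's formula, each of $\nu=\chi\rho,\ \chi q,\ \mu$ satisfies, for smooth $\varphi$,

$$\frac d{dt}\int\varphi\,d\nu=\int(L'\varphi+V\varphi)\,d\nu. \tag{9}$$

Here $V=L\chi/\chi\in L^1(\mu\,dt)$, and $L'$ is $L$ with $c$ replaced by $c'=c+B^T\nabla\chi/\chi\in L^2(\mu\,dt)$.

To coarse-grain at resolution $\varepsilon\le1$, let $X$ be distributed according to $\mu_t$, let $Z$ be an independent standard Gaussian vector, and put

$$Y=X+\varepsilon Z,\qquad\xi=(X-Y)/\varepsilon^2=-Z/\varepsilon.$$

We write $E$ for the integral over $(X,Z)$, $\|\cdot\|_r$ for its $L^r$ norm, and $\|\cdot\|$ for the $L^2$ norm of $\int_0^TE\,dt$. A superscript $\varepsilon$ denotes convolution with the law of $\varepsilon Z$. Brackets $\langle\cdot\rangle$, Cov and Var are conditional on $Y$. For $f=f(X)$ put

$$\bar f=\langle f\rangle=\frac{(f\mu)^\varepsilon}{\mu^\varepsilon}(Y),\qquad\tilde f=f-\bar f.$$

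Thus $h,F,B$ are evaluated at $X$, and barred quantities at $Y$. Differentiation of the Gaussian kernel gives

$$\nabla\bar f=\langle\tilde f\xi\rangle,\qquad E[\nabla_y\psi(X,Y)]=-E[\psi\,\xi]. \tag{10}$$

Because $\mu_t$ has compact support, all derivatives of $\bar h$ are bounded at fixed $\varepsilon$. The other conditional means and their derivatives grow at most exponentially in $y$. This justifies the integrations by parts below.

For $f\in L^2(\mu_t)$ and bounded continuous $\varphi$ we have $\|\tilde f\|_2\le\|f(X)-\varphi(Y)\|_2$. Therefore $\|\tilde f\|_2\to0$ as $\varepsilon\to0$. Since $\varepsilon|\nabla\bar h|\le\langle|\tilde h||Z|\rangle$, it follows that

$$\alpha:=|\tilde h|+\varepsilon|\nabla\bar h|\quad\text{satisfies}\quad\|\alpha\|_r\le C_r,\quad\|\alpha\|_r\to0\qquad(r<\infty). \tag{11}$$

Suppose next that $|f(x)-f(x')|\le(a(x)+a(x'))|x-x'|$. Let $(X',Z')$ be a conditionally independent copy of $(X,Z)$ given $Y$. Then $\tilde f$ is the conditional average of $f(X)-f(X')$ over $X'$, and $|X-X'|\le\varepsilon(|Z|+|Z'|)$. The inequalities of Jensen and Hölder give

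$$\big\|(1+|Z|)\tilde f/\varepsilon\big\|_r+\|\nabla\bar f\|_r\le C\|a\|_p\qquad(1\le r<p). \tag{12}$$

---

We begin with the deterministic system, $B=0$. For $\Phi\in C^\infty[0,1]$ let $J_\varepsilon(t)=E\,\Phi(\bar h)$, and put $u=\Phi'(\bar h)$ and $u_0=\Phi(\bar h)-\bar hu$. The chain rule gives

$$\frac{dJ_\varepsilon}{dt}=\int\big[u\,\partial_t(h\mu)^\varepsilon+u_0\,\partial_t\mu^\varepsilon\big]dy.$$

Since $h\nabla u+\nabla u_0=\tilde h\nabla u$, equation (9) turns this into

$$\frac{dJ_\varepsilon}{dt}=E\big[\Phi''(\bar h)\operatorname{Cov}(h,F_0)\cdot\nabla\bar h\big]+E\big[V\big(\Phi(\bar h)+\tilde h\Phi'(\bar h)\big)\big]. \tag{13}$$

The last term tends to $E[V\Phi(h)]$ in $L^1(0,T)$. The first is controlled by

$$\Theta_\varepsilon=\int_0^TE\big[|\operatorname{Cov}(h,F_0)|\,|\nabla\bar h|\big]dt. \tag{14}$$

Our estimates of $\Theta_\varepsilon$ are made at fixed time and do not use $B=0$. If $\omega(r)=r$, the integrand is at most $E[\alpha^2|\tilde F_0|/\varepsilon]$. So $\Theta_\varepsilon\to0$ by (11), (12) and dominated convergence.

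For general $\omega$ we sum over scales. Replace $\omega$ by $\frac2r\int_0^r\omega$, which is concave and lies between $\omega$ and $2\omega$. Its derivative is $2r^{-2}\int_0^rz\,\omega'(z)\,dz$, so we may assume $\omega'>0$ and $|r\omega''|\le2\omega'$. Put $\lambda=\varepsilon^{-2}$ and $\theta(\lambda)=\omega(\varepsilon)^{-2}$. Then

$$0<\lambda\theta'/\theta=\varepsilon\omega'/\omega\le1,\qquad|\theta''|\le C\theta'/\lambda.$$

Fix $t$, normalize $\mu=\mu_t$ to a probability, and observe $\lambda X+W_\lambda$, where $W$ is an independent Wiener process. The conditional law of $X$ given the observations up to $\lambda$ is the one above, with $Y=X+W_\lambda/\lambda$. For bounded $f$, the filtering equation [10] states that

$$d\bar f=v_f\cdot d\hat W,\qquad v_f=\operatorname{Cov}(f,X),$$

where $\hat W$ is a Wiener process in the observation filtration. Consequently $\operatorname{Cov}(f_1,f_2)+\int_0^\lambda v_{f_1}\cdot v_{f_2}$ is a martingale.

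Let $U$ be adapted and absolutely continuous on $[1,\lambda_1]$, with $U(1)=0$ and $U'$ bounded. With integrals over $\lambda\in[1,\lambda_1]$, the product rule gives

$$E\big[U\operatorname{Cov}(f_1,f_2)\big]_{\lambda_1}+E\!\int U\,v_{f_1}\cdot v_{f_2}=E\!\int U'\operatorname{Cov}(f_1,f_2). \tag{15}$$

Write $\|\cdot\|_*$ for the $L^2$ norm of $E\int d\lambda$, and $A=\operatorname{Cov}(X,X)$. Applying (15) to $U^2$ and the coordinate functions yields $E\int U^2\operatorname{tr}(A^2)\le2E\int|UU'|\operatorname{tr}A$. Since $(\operatorname{tr}A)^2\le n\operatorname{tr}(A^2)$, we get an inequality of Hardy type:

$$\|U\operatorname{tr}A\|_*\le2n\|U'\|_*. \tag{16}$$

Now let $f$ be scalar with $|f(x)-f(x')|\le\omega(|x-x'|)$. Concavity gives $\omega(r)\le\omega(\varepsilon)(1+r/\varepsilon)$, so $\operatorname{Var}f\le(1+2\lambda\operatorname{tr}A)/\theta$. Define

$$S=\int_1^\lambda\operatorname{Cov}(h,f)\,\theta',\qquad U=\frac{\lambda\sqrt{\theta'}}{\theta}\,S,\qquad\Sigma=\big\|\operatorname{Cov}(h,f)\sqrt{\theta'}\big\|_*.$$

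The classical Hardy inequality in the variable $\theta$ gives $\|U/\lambda\|_*\le2\Sigma$. The bounds on $\theta$ give $|U'|\le|\operatorname{Cov}(h,f)|\sqrt{\theta'}+C|U|/\lambda$, whence $\|U'\|_*\le C\Sigma$.

Apply (15) to $(S,h,f)$, then the Cauchy–Schwarz inequality, then (15) to $(S^2,f,f)$. Because $E[\operatorname{Var}h]_{\lambda_1}+E\int|v_h|^2\le\|h\|_2^2$, we obtain

$$\Sigma^2\le\|h\|_2\Big(2E\!\int SS'\operatorname{Var}f\Big)^{1/2}\le\|h\|_2\Big(2\Sigma\,\big\|U(\lambda^{-1}+2\operatorname{tr}A)\big\|_*\Big)^{1/2}\le C\|h\|_2\,\Sigma.$$

The last step uses (16). Letting $\lambda_1\to\infty$,

$$E\int_1^\infty\operatorname{Cov}(h,f)^2\,\theta'\,d\lambda\le C_n\int h^2d\mu. \tag{17}$$

By homogeneity, this holds for every finite compactly supported measure and every bounded $h$.

It remains to admit the weight $a$. Consider the seminorm

$$Q(f)=E\int_1^\infty|v_h|\,|\operatorname{Cov}(h,f)|\sqrt{\theta'}\,d\lambda.$$

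By (17), $Q(f)\le C$ when $f$ has modulus $\omega$. Suppose in addition that $f=0$ almost everywhere outside a set $\Lambda$, and put $\pi=\langle1_\Lambda\rangle$. Splitting the conditional law along $\Lambda$ gives

$$|\operatorname{Cov}(h,f)|\le\pi\,|\operatorname{Cov}^\Lambda(h,f)|+|\operatorname{Cov}(1_\Lambda,f)|,$$

where $\operatorname{Cov}^\Lambda$ is computed from the measure $1_\Lambda\mu$. For $\delta=1,\frac12,\frac14,\dots$, let $\operatorname{Cov}^\delta$ be computed from $(1_\Lambda+\delta1_{\Lambda^c})\mu$. Under these two measures, the distribution of $Y$ has respective densities $\pi$ and $\pi_\delta=\pi+\delta(1-\pi)$ relative to its original distribution. Moreover,

$$\operatorname{Cov}(1_\Lambda,f)=(\pi_\delta^2/\delta)\operatorname{Cov}^\delta(1_\Lambda,f).$$

Where $\pi\le\delta$ we have $\pi_\delta\le2\delta$. Applying (17) to both measures therefore gives

$$E\int_1^\infty1_{\{\pi\le\delta\}}\operatorname{Cov}(h,f)^2\,\theta'\,d\lambda\le C\delta\,\mu(\Lambda).$$

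The process $\pi$ is a martingale of mean $\mu(\Lambda)$. It reaches $\delta/2$ with probability at most $2\mu(\Lambda)/\delta$. From any stopping time on, the conditional mean of $\int|v_h|^2$ is at most $1$. Hence

$$E\int_1^\infty1_{\{\pi>\delta/2\}}|v_h|^2\,d\lambda\le\min\{1,2\mu(\Lambda)/\delta\}.$$

Use the Cauchy–Schwarz inequality on each set $\{\delta/2<\pi\le\delta\}$ and sum over $\delta$:

$$Q(f)\le C\mu(\Lambda)\log\big(2/\mu(\Lambda)\big). \tag{18}$$

For a component $f$ of $F_0$ we now use the standard Lipschitz truncation. Let $a_0=2\|a\|_p$, which we may take positive, and let $f_i$ extend $f$ from $\{a\le2^ia_0\}$ with modulus $2^{i+1}a_0\omega$, for $i\ge0$. The difference $f_{i+1}-f_i$ has modulus $6\cdot2^ia_0\omega$ and vanishes outside a set of measure at most $2^{-ip}$. Also $|f_i-f|\le Ca\,1_{\{a>2^ia_0\}}$, so $f_i\to f$ in $L^1(\mu)$. By (18) and Fatou's lemma,

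$$Q(f)\le Ca_0\sum_{i\ge0}(1+i)\,2^{i(1-p)}\le C\|a\|_p.$$

Finally, $\nabla\bar h=\lambda v_h$, and

$$\sqrt{\theta'}\,\frac{|d\lambda|}{\lambda}=2\Big(\frac{\varepsilon\omega'}{\omega}\Big)^{1/2}\frac{d\varepsilon}{\omega}\ge\frac{\varepsilon\omega'}{\omega^2}\,d\varepsilon.$$

Integration in time yields

$$\boxed{\ \int_0^1\Theta_\varepsilon\,\frac{\varepsilon\,\omega'(\varepsilon)}{\omega(\varepsilon)^2}\,d\varepsilon\le C_{n,p}\int_0^T\|a\|_p\,dt.\ } \tag{19}$$

The weight in (19) is not integrable at $0$, since $\int_\delta^1\varepsilon\omega'\omega^{-2}d\varepsilon\ge\int_\delta^1d\varepsilon/\omega-1/\omega(1)$. Thus $\Theta_\varepsilon\to0$ along a sequence. Summing (19) over $R$ with small positive coefficients gives one sequence that serves all windows.

*From now on, $\varepsilon\to0$ means the full limit if $\omega(r)=r$, and the limit along this sequence otherwise.* The sequence does not depend on $\Phi$ or on the time interval. In (13) with $\Phi=\Phi_N$, integrate in time and let $\varepsilon\to0$, then $R\to\infty$ using (8), then $N\to\infty$. We find

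$$D(t)=D(0)\qquad(B=0). \tag{20}$$

By itself, (20) could also be reached through uniqueness of trajectories, by arguments like those of [11]. The advantage of (19) is that it remains available when noise is added.

---

We turn to the stochastic system. For later use we allow $\nu=h\mu$, with $0\le h\le1$, to satisfy a perturbation of (9):

$$\frac d{dt}\int\varphi\,d\nu=\int\big[h(L'\varphi+V\varphi)+e\cdot B^T\nabla\varphi+\sigma\varphi\big]d\mu. \tag{21}$$

Here $e\in L^2(\mu\,dt)$ and $\sigma\in L^1(\mu\,dt)$. Our main case is $\nu=\chi\rho$ with $e=\sigma=0$. Other choices will be needed only when $\omega(r)=r$.

Put $g_\varepsilon=B^T\nabla\bar h$. Repeat the derivation of (13), now also using $h\nabla\nabla u+\nabla\nabla u_0=\tilde h\nabla\nabla u-\nabla\bar h\otimes\nabla u$. With $\Phi$ and its derivatives evaluated at $\bar h$,

$$\begin{aligned}\frac{dJ_\varepsilon}{dt}={}&-\tfrac12E\big[\Phi''|g_\varepsilon|^2\big]+E\big[V(\Phi+\tilde h\Phi')\big]+E\big[\Phi''e\cdot g_\varepsilon+\Phi'\sigma\big]\\&+E\big[\Phi''\operatorname{Cov}(h,F_0)\cdot\nabla\bar h\big]+E\big[\Phi''\tilde h\,c'\cdot g_\varepsilon\big]+\tfrac12E\big[\tilde h\,G:\nabla\nabla u\big].\end{aligned} \tag{22}$$

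A direct bound on the last term loses a factor $1/\varepsilon$. To avoid this, put $P=(B+\bar B)/2$, so that $G=\bar B\bar B^T+P\tilde B^T+\tilde BP^T$. The first piece contributes nothing, because $\langle\tilde h\rangle=0$. The other two contribute equally. Integrating by parts in $y_i$ with (10), and summing over repeated indices,

$$\begin{aligned}\tfrac12E[\tilde h\,G:\nabla\nabla u]&=E\big[\tilde h\,P_{jk}\tilde B_{ik}\,\partial_i\partial_ju\big]\\&=E\Big[\partial_ju\Big\{\partial_i\bar h\,P_{jk}\tilde B_{ik}-\tfrac12\tilde h\,\partial_i\bar B_{jk}\,\tilde B_{ik}+\tilde h\,P_{jk}\big(\partial_i\bar B_{ik}-\tilde B_{ik}\xi_i\big)\Big\}\Big].\end{aligned}$$

Let $M=(1+|Z|)|\tilde B|/\varepsilon+|\nabla\bar B|$. Then $|\tilde B||\nabla\bar h|\le\alpha M$ and $|P^T\nabla\bar h|\le|g_\varepsilon|+\alpha M$. Since $\nabla u=\Phi''\nabla\bar h$, we get

$$\big|E[\tilde h\,G:\nabla\nabla u]\big|\le C_\Phi\,E\big[\alpha M(|g_\varepsilon|+\alpha M)\big]. \tag{23}$$

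By (12), $\|M\|_r\le C\|b\|_{2p}$ for $2<r<2p$. Hölder's inequality, (11) and dominated convergence then give $\|\alpha M\|\to0$. Also $\|\tilde hc'\|\to0$ and $\Theta_\varepsilon\to0$. Thus the second line of (22) is $o(1)(1+\|g_\varepsilon\|)$ in $L^1(0,T)$.

Take first $\Phi(h)=h^2$. The norm $\|g_\varepsilon\|$ is finite for each $\varepsilon$, so the terms linear in it can be absorbed. This gives

$$\limsup_{\varepsilon\to0}\|g_\varepsilon\|^2\le C\Big[\nu_0(\mathbb R^n)+\|e\|^2+\int_0^TE\big(|V|h+|\sigma|\big)dt\Big]. \tag{24}$$

The second line of (22) therefore tends to zero for every $\Phi$. For $\nu=\chi\rho$ and $0\le s\le t\le T$ we obtain

$$\int\chi\Phi(h_s)\,dm_s-\int\chi\Phi(h_t)\,dm_t+\int_s^t\!\!\int\Phi(h)L\chi\,dm\,d\tau=\lim_{\varepsilon\to0}\frac12\int_s^tE\big[\Phi''(\bar h)|g_\varepsilon|^2\big]d\tau. \tag{25}$$

To put the right side in the form of (2), let $\ell_\varepsilon=\log[(\chi\rho)^\varepsilon/(\chi q)^\varepsilon]$. Define the coarse-grained relative Fisher information

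$$I_{\varepsilon,R,N}=\int\zeta(|\ell_\varepsilon|/N)\ \nabla\ell_\varepsilon\cdot(\chi_R\,\rho\,G)^\varepsilon\,\nabla\ell_\varepsilon\,dy. \tag{26}$$

Since $\nabla\ell_\varepsilon=\nabla\bar h/[\bar h(1-\bar h)]$, this equals $E[(h/\bar h)\Phi_N''(\bar h)|g_\varepsilon|^2]$. It differs from $E[\Phi_N''(\bar h)|g_\varepsilon|^2]$ by

$$E\Big[\tilde h\,\frac{\Phi_N''(\bar h)}{\bar h}\big(|g_\varepsilon|^2-|\bar B^T\nabla\bar h|^2\big)\Big],$$

where we used $\langle\tilde h\rangle=0$ again. This difference obeys the bound in (23), so it vanishes in the limit. Letting $R\to\infty$ and then $N\to\infty$ in (25), we arrive at

$$\boxed{\ D(s)=D(t)+\frac12\lim_{N\to\infty}\lim_{R\to\infty}\lim_{\varepsilon\to0}\int_s^tI_{\varepsilon,R,N}\,d\tau.\ } \tag{27}$$

Each limit exists, and the identity holds in $[0,\infty]$. Only (3)–(6) have been used.

---

We next ask when the limits can be taken inside the integral. Assume that $\omega(r)=r$ and that $\rho_0$ and $q_0$ have densities. These densities may be unbounded and may have infinite entropy.

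Absolute entropy supplies the missing regularity. Let $\nu_t\le m_t$ be supported in a fixed ball and have a bounded initial density. Suppose it solves the Fokker–Planck equation of (1) with $c$ replaced by some $\hat c\in L^2(\nu\,dt)$. For this computation only, let $X$ be distributed according to $\nu_t$. Put

$$\psi=\log\nu^\varepsilon,\qquad H_\varepsilon=-E\,\psi(Y),\qquad\beta_\varepsilon=\frac{\nabla\cdot(\nu B)^\varepsilon}{\nu^\varepsilon}=\nabla\cdot\bar B+\bar B^T\nabla\psi,$$

with the divergence taken column by column. Then $dH_\varepsilon/dt=-E[(F_0+B\hat c)\cdot\nabla\psi+\frac12G:\nabla\nabla\psi]$.

The quantities $\varepsilon\nabla\psi=-\langle Z\rangle$ and $\varepsilon^2\nabla\nabla\psi=\operatorname{Cov}(Z,Z)-\mathrm{Id}$ have bounded moments of every order. Also $E[F_0\cdot\xi]=0$, by independence. Hence (12) gives

$$|E[F_0\cdot\nabla\psi]|=|E[\tilde F_0\cdot\xi]|\le C\|a\|_p,$$

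$$|E[\tilde B\tilde B^T:\nabla\nabla\psi]|\le C\|b\|_{2p}^2,\qquad\|B^T\nabla\psi-\beta_\varepsilon\|_2\le C\|b\|_{2p}.$$

Since $\langle G\rangle=\bar B\bar B^T+\langle\tilde B\tilde B^T\rangle$, only the term with $\bar B\bar B^T$ remains. For each column $v$ of $\bar B$ we have

$$\partial_i\partial_j(v_iv_j)=2\nabla\cdot(v\,\nabla\cdot v)+\partial_iv_j\,\partial_jv_i-(\nabla\cdot v)^2.$$

Together with $\nu^\varepsilon\nabla\nabla\psi=\nabla\nabla\nu^\varepsilon-\nu^\varepsilon\nabla\psi\otimes\nabla\psi$, integration by parts yields

$$-E[\bar B\bar B^T:\nabla\nabla\psi]=E\big[|\beta_\varepsilon|^2-\partial_i\bar B_{jk}\,\partial_j\bar B_{ik}\big].$$

Collecting terms and using Young's inequality,

$$\frac{dH_\varepsilon}{dt}\ge\frac14E|\beta_\varepsilon|^2-C\big(\|a\|_p+\|b\|_{2p}^2+E|\hat c|^2\big). \tag{28}$$

Uniformly in $\varepsilon$, $H_\varepsilon(0)$ is bounded below because $\nu_0$ is bounded, and $H_\varepsilon(t)$ is bounded above because the second moments are bounded. So (28) bounds both $-H_\varepsilon(t)$ and $\int_0^TE|\beta_\varepsilon|^2dt$.

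The first bound makes $\nu_t^\varepsilon$ uniformly integrable, so $\nu_t$ has a density. The second gives, in the limit, $|\iint B^T\nabla\varphi\,d\nu\,dt|\le C\|\varphi\|_{L^2(\nu\,dt)}$ for test functions $\varphi$. By the Riesz representation theorem,

$$\nabla\cdot(\nu B)=\beta\nu\quad\text{for some }\beta\in L^2(\nu\,dt). \tag{29}$$

We now approximate $\rho$ from below by such solutions. For the process with marginals $\rho_t$, put

$$\Omega_j=\Big\{\sup_t|x(t)|\le j,\ \rho_0(x(0))\le j\Big\},\qquad\rho^j_t=\mathbb P(\Omega_j,\ x(t)\in\cdot\,).$$

We use the finite-entropy form of Girsanov's theorem [12]: under a probability of relative entropy $\mathcal H<\infty$ with respect to $\mathbb P$, the process $w$ is a Wiener process plus an adapted drift $\kappa$, and the mean of $\int|\kappa|^2dt$ is at most $2\mathcal H$. Apply this to $\mathbb P(\cdot\mid\Omega_j)$, and condition the drift on $x(t)$. It follows that $\rho^j$ solves the Fokker–Planck equation with $\hat c=c+\kappa^j$, where

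$$\iint|\kappa^j|^2d\rho^jdt\le-2\,\mathbb P(\Omega_j)\log\mathbb P(\Omega_j)\to0.$$

Thus $\rho^j_t$ has a density and satisfies (29). As $\rho^j\uparrow\rho$, every $\rho_t$ has a density. Define $q^j$ in the same way, and put $m^j=\rho^j+q^j$.

Return to $X$ distributed according to $\mu=\chi m$, and put

$$f_1=\frac{d(\rho-\rho^j)}{dm},\qquad f_2=\frac{d(m-m^j)}{dm}.$$

The measure $f_1\mu$ satisfies (21) with $e=-\kappa^j\,d\rho^j/dm$ and $\sigma=e\cdot B^T\nabla\chi/\chi$. So does $f_2\mu$, with the analogous terms for $q^j$ added. Both $f_1$ and $f_2$ decrease to zero as $j\to\infty$. By (24),

$$\lim_{j\to\infty}\limsup_{\varepsilon\to0}\|B^T\nabla\bar f_i\|=0,\qquad i=1,2.$$

For $0\le f\le1$ define

$$\mathcal G_\varepsilon f=\langle\tilde fB^T\xi\rangle=\frac{\nabla\cdot(f\mu B)^\varepsilon-\bar f\,\nabla\cdot(\mu B)^\varepsilon}{\mu^\varepsilon}.$$

The difference $B^T\nabla\bar f-\mathcal G_\varepsilon f$ equals $\tilde B^T\nabla\bar f-\langle\tilde f\tilde B^T\xi\rangle$. It tends to zero in norm for the same reason as $\alpha M$ does.

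By (29), $\nabla\cdot(\chi\rho^jB)=\beta_1\mu$ and $\nabla\cdot(\chi m^jB)=\beta_2\mu$, where $\beta_1,\beta_2\in L^2(\mu\,dt)$ and $\beta_2=0$ on $\{f_2=1\}$. Put $h^j_\varepsilon=(\bar h-\bar f_1)/(1-\bar f_2)\in[0,1]$. Substitution verifies the identity

$$\mathcal G_\varepsilon h=\big[\mathcal G_\varepsilon f_1-h^j_\varepsilon\,\mathcal G_\varepsilon f_2\big]+\big[\langle\beta_1\rangle-h^j_\varepsilon\langle\beta_2\rangle\big]. \tag{30}$$

For fixed $j$, the second bracket converges in norm to a function of $(X,t)$. Indeed $\langle\beta_i\rangle\to\beta_i$ in norm, and $h^j_\varepsilon$ converges in measure on $\{f_2<1\}$. The upper limit of the norm of the first bracket tends to zero as $j\to\infty$. Hence $g_\varepsilon$ converges in norm to a function $g(X,t)$.

This limit does not depend on the window. To see it, take conditional means for a window equal to $1$ on the support of $\chi$. The coarse-grained ratio for $\chi$ is then $\bar h+\langle\tilde h\tilde\chi\rangle/\bar\chi$. The gradient of the correction is

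$$\frac{\langle\tilde h\tilde\chi(\xi-\langle\xi\rangle)\rangle}{\bar\chi}-\frac{\langle\tilde h\tilde\chi\rangle\nabla\bar\chi}{\bar\chi^2},$$

which tends to zero in measure on $\{\chi>0\}$ by (11) and (12).

Put $\Gamma=g/[h(1-h)]$ on $\{0<h<1\}$, and $\Gamma=0$ elsewhere. On the former set, $\Gamma$ is the limit in measure of $B(X)^T\nabla\ell_\varepsilon(Y)$. The right side of (25) is now $\frac12\iint\chi\Phi''(h)|g|^2dm\,d\tau$. Taking $\Phi=\Phi_N$ and using monotone convergence in $R$ and $N$,

$$\boxed{\ D(s)=D(t)+\frac12\int_s^t\!\!\int|\Gamma|^2\,d\rho_\tau\,d\tau.\ } \tag{31}$$

The same holds if densities exist for all $t>0$ but not initially. One applies (31) for $s>0$ and lets $s\downarrow0$. Here $D(s)\to D(0)$, because $D$ is nonincreasing by (27) and is lower semicontinuous under weak convergence.

The field $\Gamma$ agrees with the usual meanings of $B^T\nabla\log(\rho/q)$. If $\rho,q\in L^1_tW^{1,1}_{\rm loc}$, this follows from the convergence of mollifications in $L^1$. Suppose, as in [3], only that $\nabla\cdot(\rho G)$ and $\nabla\cdot(qG)$ are locally integrable. The difference $G\nabla\bar h-\langle\tilde hG\xi\rangle$ is the conditional average over $X'$ of $-(G(X)-G(X'))(h(X')-\bar h)Z'/\varepsilon$. It tends to zero in measure by (4) and (11). Moreover,

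$$\mu^\varepsilon\langle\tilde hG\xi\rangle=\nabla\cdot(\chi\rho G)^\varepsilon-\bar h\,\nabla\cdot(\chi mG)^\varepsilon.$$

Passing to the limit, we find on $\{0<h<1\}$ that

$$B\Gamma=\frac{\nabla\cdot(\rho G)}\rho-\frac{\nabla\cdot(qG)}q,\qquad\Gamma\in\operatorname{range}B^T. \tag{32}$$

These two conditions determine $\Gamma$, and show that $|\Gamma|^2$ is the integrand used in [3].

---

One might expect (31) to hold for singular laws too, at least with smooth coefficients. It does not. Consider, for $0\le t\le1$,

$$dx_1=dw,\qquad dx_2=f(x_1,t)\,dt. \tag{33}$$

The drift is Hamiltonian and the noise is additive. We choose $f$ to add random binary digits to $x_2$, one at a time. Finitely many digits preserve the distinction between rational and irrational starting points, while infinitely many erase it. The digits are read from fractional parts of the noise, a device familiar from Tsirelson's example [13].

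Fix a small $\eta>0$. Let $t_k=k/(k+1)$, and for $k\ge1$ put

$$\delta_k=\frac\eta{10(k+1)^2},\qquad l_k=\frac{\delta_k}{k+1},\qquad\tau_k=\delta_k^3l_k^2.$$

Let $d(z)$ be the first binary digit of the fractional part of $z$. Let $d_k$ be its convolution with a fixed mollifier rescaled to $[-\delta_k,\delta_k]$. Let $\phi_k$ be a fixed smooth bump of integral one, rescaled to $[t_k,t_k+\tau_k]\subset[t_k,t_{k+1}]$. Define

$$f(x_1,t)=\sum_{k\ge1}2^{-k}\phi_k(t)\,d_k(x_1/l_k).$$

Each derivative of the $k$th term is bounded by $2^{-k}$ times a polynomial in $k$. So $f$ is $C^\infty$ in $(x_1,t)$, with all derivatives bounded.

Start from $x_1(0)=0$, and let $U_k=w(t_k)/l_k\bmod1$. Given $w(1),w(t_1),\dots,w(t_{k-1})$, the variable $w(t_k)$ is Gaussian with variance

$$\frac{(t_k-t_{k-1})(1-t_k)}{1-t_{k-1}}=\frac1{(k+1)^2}.$$

Thus $w(t_k)/l_k$ has conditional standard deviation $1/\delta_k$. The periodization of a probability density differs from $1$ by at most the variation of that density, which here is less than $\delta_k$. Hence the law of $(w(1),U_1,U_2,\dots)$ is within $\sum\delta_k$, in total variation, of the law of a standard Gaussian and an independent sequence of independent uniform variables.

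The probability that $U_k$ lies within $2\delta_k$ of $\frac12\mathbb Z$ is at most $9\delta_k$. By Doob's inequality, the probability that $w$ moves by more than $\delta_kl_k$ during $[t_k,t_k+\tau_k]$ is at most $\delta_k$. So, outside an event of probability $\sum10\delta_k\le\eta$,

$$x_2(t_{k+1})-x_2(0)=\sum_{i\le k}2^{-i}d(U_i)\qquad\text{for every }k.$$

Let $\rho$ start at $(0,0)$, let $\rho'$ start at $(0,z)$ with $z\in(0,\eta)$ irrational, and put $q=(\rho+\rho')/2$. Then $D(0)=\log2$.

At each time $t_k$, the set $\{x_2\in\mathbb Q\}$ has $\rho$-measure at least $1-\eta$ and $q$-measure at most $(1+\eta)/2$. Passing to the partition by this set can only decrease relative entropy. Therefore $D(t_k)\ge\log2-o(1)$ as $\eta\to0$, uniformly in $k$. By monotonicity, the same bound holds for every $t<1$.

At $t=1$, the law $\rho_1$ is within $2\eta$ of the product of a standard Gaussian and the uniform law on $[0,1]$. Its translate $\rho_1'$ is within $3\eta$ of that product. Using $\log r\le r-1$, we get $D(1)\le(\rho_1-\rho_1')^+(\mathbb R^2)\le5\eta$. So for any $\delta>0$, a small enough $\eta$ gives

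$$\boxed{\ D(t)>\log2-\delta\ \text{ for all }t<1,\qquad D(1)<\delta.\ } \tag{34}$$

As $D$ is finite and discontinuous, its decrease is not the time integral of any function. No definition of Fisher information can therefore rescue (31) for this system. Formula (27) still holds, and its integrand concentrates at $t=1$. Adding time as a third coordinate makes the example autonomous.

---

We collect the results. Under (3)–(6), for any two solutions of (1):

- The loss of relative entropy is given exactly by (27), and it vanishes when $B=0$.
- If $\omega(r)=r$ and the laws have densities, either initially or at all positive times, the classical law (31) holds.
- Without densities, (31) can fail for $C^\infty$ coefficients, as (34) shows.

The second statement removes the extremality and differentiability assumptions from the relative entropy formula of [3] whenever (6) holds. This includes all globally Lipschitz systems and the Langevin systems treated there.

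The hypotheses on the drift leave little room. If a concave modulus violates (3), take $n=1$, $B=0$ and $F=-\operatorname{sgn}(x)\,\omega(|x|)$. Every point of $[1,2]$ reaches the origin in bounded time. Thus $D$ falls to zero while the Fisher term vanishes, and (27) fails.

Nor can (5) be weakened to $p<1$. The field $F=-\operatorname{sgn}(x)|x|^{1/2}$ produces the same collapse. It satisfies (4) with $\omega(r)=r$, $a=|x|^{-1/2}$ and $a(0)=0$. Since $\sqrt{x(t)}=(\sqrt{x(0)}-t/2)^+$, the integral $\int a^p\,dm_t$ stays bounded for every $p<1$ when the initial densities are bounded and supported in $[1,2]$. We have not settled the endpoint $p=1$, drifts of bounded variation, or a nonlinear modulus for $B$.

Estimate (19) also bears on ensemble prediction, the application proposed in [1]. An ensemble is an atomic measure, and divergences between ensembles are usually computed after kernel smoothing. Let $B=0$, let $F$ be Lipschitz, and let $\rho$ and $q$ be two finite ensembles. Choose a window containing all trajectories, so that $V=0$. Then (13) and (19) give, for any $\Phi\in C^\infty[0,1]$,

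$$\int_0^1\sup_{t\le T}|J_\varepsilon(t)-J_\varepsilon(0)|\,\frac{d\varepsilon}\varepsilon\le C_n\max|\Phi''|\int_0^T\operatorname{Lip}F(\cdot,t)\,dt. \tag{35}$$

The bound does not depend on the number or placement of the members. For a fixed Lipschitz constant it grows only linearly in time, although trajectories may separate exponentially. Among any $k$ octaves of kernel width below $1$, there is therefore a width at which the smoothed divergence is conserved up to $O(1/k)$. This gives a form of the conservation law against which a finite ensemble scheme can be tested.

---

[1] X. S. Liang, *Remarkable evolutionary laws of absolute and relative entropies with dynamical systems*, arXiv preprint (2010).

[2] H. Risken, *The Fokker–Planck Equation*, 2nd ed. (Springer, 1989), Sec. 6.1.

[3] J. Fontbona and B. Jourdain, Ann. Probab. **44**, 131 (2016); arXiv:1107.3300, Sec. 1.

[4] H. Föllmer, *Time reversal on Wiener space*, Lecture Notes in Math. 1158 (Springer, 1986); P. Cattiaux, G. Conforti, I. Gentil and C. Léonard, *Time reversal of diffusion processes under a finite entropy condition*, Ann. Inst. H. Poincaré Probab. Stat. **59** (2023).

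[5] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

[6] C. Le Bris and P.-L. Lions, Comm. Partial Differential Equations **33**, 1272 (2008); D. Luo, arXiv:1105.4672.

[7] H. Li and L. Mu, *Well-posedness and quantitative stability for degenerate Fokker–Planck equations with rough coefficients*, arXiv:2611.01894.

[8] G. De Philippis and L. Franchi, *Osgood meets Ambrosio–DiPerna–Lions*, arXiv:2607.28118; see also L. Franchi and C. J. P. Johansson, arXiv:2611.34906.

[9] F. Ben Belgacem and P.-E. Jabin, arXiv:1611.10271.

[10] M. Fujisaki, G. Kallianpur and H. Kunita, Osaka J. Math. **9**, 19 (1972); R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[11] G. Crippa and C. De Lellis, J. Reine Angew. Math. **616**, 15 (2008); H. Li and D. Luo, *A unified treatment for ODEs under Osgood and Sobolev type conditions*, Bull. Sci. Math. **139** (2015). For weights integrated against the solution, see N. Champagnat and P.-E. Jabin, Ann. Probab. **46**, 1498 (2018).

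[12] C. Léonard, *Girsanov theory under a finite entropy condition*, Séminaire de Probabilités XLIV (Springer, 2012).

[13] B. S. Tsirelson, Theory Probab. Appl. **20**, 416 (1975).
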